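# A short proof of global regularity for the second boundary value problem in optimal transportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Trudinger and Wang on global second derivative estimates and classical solvability for the second boundary value problem of optimal transportation, under the weak condition A3w. The estimate follows from two applications of the maximum principle. The first gives obliqueness without the dual problem. The second bounds a weighted trace of the Hessian, whose derivative at the boundary has a favourable sign wherever the trace is large, so no boundary barriers for second or third derivatives are needed. Existence follows by continuity on the given domains from an explicit initial function.

## 1. Introduction

The subject of this paper is the global regularity theorem of Trudinger and Wang [TW] for the Monge–Ampère type equations of optimal transportation. We prove it under the original hypotheses by a considerably shorter argument.

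Let $\Omega,\Omega^*$ be bounded domains in $\mathbb R^n$, $n\ge2$ (the case $n=1$ is elementary). Let $c$ be a cost function of class $C^4$ near $\overline\Omega\times\overline{\Omega^*}$. Subscripts of $c$ before and after a comma denote derivatives in $x$ and $y$ respectively, $[c^{i,j}]$ is the inverse of $[c_{i,j}]$, and repeated Latin indices are summed. We assume:

**(A1)** $c_x(x,\cdot)$ is injective on $\overline{\Omega^*}$ for each $x\in\overline\Omega$, and $c_y(\cdot,y)$ is injective on $\overline\Omega$ for each $y\in\overline{\Omega^*}$.

**(A2)** $\det c_{x,y}\ne0$ on $\overline\Omega\times\overline{\Omega^*}$.

Put $P_x=c_x(x,\overline{\Omega^*})$ and $\mathcal P=\{(x,p):x\in\overline\Omega,\ p\in P_x\}$. The equation $c_x(x,Y)=p$ defines a $C^3$ map $Y(x,p)$ on a neighbourhood $\mathcal U$ of the compact set $\mathcal P$. We write

$$A(x,p)=c_{xx}(x,Y(x,p)),\qquad A^k_{ij}=D_{p_k}A_{ij},\qquad A^{kl}_{ij}=D_{p_kp_l}A_{ij}.$$

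The third hypothesis is the weak form of the condition of Ma, Trudinger and Wang [MTW]:

**(A3w)** $A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l\ge0$ on $\mathcal P$ whenever $\xi\cdot\eta=0$.

Given a positive function $\psi(x,z,p)$, the *second boundary value problem* is

$$\det\{D^2u-A(\cdot,Du)\}=B(\cdot,u,Du)\quad\text{in }\Omega,\qquad B=|\det c_{x,y}(x,Y)|\,\psi, \tag{1.1}$$

$$Tu(\Omega)=\Omega^*,\qquad Tu=Y(\cdot,Du). \tag{1.2}$$

A solution is *elliptic* if the matrix $w=w[u]=D^2u-A(\cdot,Du)$ is positive definite.

The domain $\Omega$ is *uniformly $c$-convex* with respect to $\Omega^*$ if $c_y(\overline\Omega,y)$ is convex for each $y\in\overline{\Omega^*}$ and, for some $\delta_0>0$,

$$[D_i\gamma_j-A^k_{ij}(x,p)\gamma_k]\tau_i\tau_j\ge\delta_0 \tag{1.3}$$

for all $x\in\partial\Omega$, $p\in P_x$ and unit tangent vectors $\tau$. Here $\gamma$ is the outer unit normal. Uniform $c^*$-convexity of $\Omega^*$ is the same condition for the cost $c^*(y,x)=c(x,y)$. In particular it makes each $P_x$ convex.

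In [TW] the cost is defined globally and some conditions are imposed only at points of the open domains. Those hypotheses imply the present ones by continuity and, for A1, by the implicit function theorem.

The main estimate is the following.

**Theorem 1.1.** *Let $c$ satisfy A1, A2, A3w, and let $\Omega,\Omega^*$ be bounded $C^3$ domains, respectively uniformly $c$-convex and $c^*$-convex with respect to each other. Let $\psi\in C^2(\overline\Omega\times\mathbb R\times\mathbb R^n)$ be positive. Then every elliptic solution $u\in C^3(\overline\Omega)$ of (1.1), (1.2) satisfies*

$$|D^2u|\le C\quad\text{in }\overline\Omega,$$

*where $C$ depends on $c,\psi,\Omega,\Omega^*$ and $\sup|u|$.*

This is Theorem 1.1 of [TW], where the domains are $C^4$. The constant depends on $\psi$ only through the $C^2$ norm of $\log\psi$ on the set where $(x,p)\in\mathcal P$ and $|z|\le\sup|u|$. We also obtain the two existence theorems of [TW].

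**Theorem 1.2.** *Assume in addition that the domains are $C^4$ and that*

$$\psi=\frac{f(x)}{g(Y(x,p))},\qquad \int_\Omega f=\int_{\Omega^*}g, \tag{1.4}$$

*with $f\in C^2(\overline\Omega)$ and $g\in C^2(\overline{\Omega^*})$ positive. Then (1.1), (1.2) has an elliptic solution $u\in C^3(\overline\Omega)$, unique up to an additive constant.*

**Theorem 1.3.** *Under the hypotheses of Theorem 1.2, $Tu$ is a $C^2$ diffeomorphism of $\overline\Omega$ onto $\overline{\Omega^*}$. Up to null sets, it is the only maximizer of $\int_\Omega c(x,T(x))f(x)\,dx$ among Borel maps $T$ carrying $f\,dx$ to $g\,dy$.*

For the cost $x\cdot y$, global regularity is due to Delanoë [D] in the plane and to Caffarelli [C] and Urbas [U] in general. The proof in [TW] extends that of Urbas, which draws on [LTU]. Jiang and Trudinger later supplied a global barrier [JT1] and removed the deformation of domains [JT2]. Work on rougher data, such as [CLW], [CT] and the results for A3w costs surveyed in [JLLS], rests on a finer analysis and has a different aim.

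With these refinements, the existing proof has five parts.

1. Obliqueness is obtained from a formula of Urbas. Its two factors are estimated separately, one through the dual problem.
2. A Pogorelov argument reduces the second derivative estimate to the boundary.
3. A barrier bounds the second derivative in the oblique direction by a power of $\sup|D^2u|$.
4. Another barrier bounds a third derivative at the point where the tangential second derivatives are largest. The powers of $\sup|D^2u|$ are then absorbed.
5. A function starting the homotopy is built by envelopes and mollification, for an approximating target.

We shorten this as follows. In part 1 we use the same test function as [U] and [TW], but retain a positive term that is discarded there. The estimate then follows at once, with neither Urbas's formula nor duality (compare [BW] for minimal Lagrangian graphs). In part 2 we use a weighted trace of $w$, with a weight adapted to the oblique direction. **Parts 3 and 4 then disappear:** the boundary condition and the once-differentiated equation exclude a large boundary maximum by a pointwise calculation. This is the main new step. Part 5 is replaced by an explicit function that satisfies (1.2) exactly.

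Several ingredients are borrowed, and we prove each of them below. The argument along $c$-segments in Lemma 2.1 is well known; see [KM], [JT2]. The barrier in Section 3 is that of [JTY], [JT1]. The use of the logarithm of a trace goes back to Aubin [A] and Yau [Y]. A metric depending on both $x$ and $Tu(x)$ is used in [BLMR] for interior estimates under the strict condition A3. We quote only linear elliptic theory from [GT] and, for existence, the $C^{2,\alpha}$ estimate for uniformly elliptic equations from [LT].

Section 2 treats obliqueness. Sections 3 and 4 contain the interior and boundary inequalities for the weighted trace and complete the proof of Theorem 1.1. Section 5 proves existence, and Section 6 proves optimality and uniqueness.

Throughout, $C$ and $\delta$ are positive constants with the dependence stated in Theorem 1.1, which may change from line to line. The symbol $O(X)$ denotes a quantity bounded by $CX$. For a matrix $M$ we write $M(\xi,\eta)=M_{ij}\xi_i\eta_j$, and for a function $F(x,p)$ we write $\widehat F(x)=F(x,Du(x))$.

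## 2. Obliqueness

In this section we convert (1.2) into a boundary condition and show that it is uniformly oblique.

We start with two facts about the cost. Differentiating $c_{xx}(x,y)=A(x,c_x(x,y))$ in $y$ gives

$$c_{ij,m}=A^k_{ij}\,c_{k,m}. \tag{2.1}$$

Next, split $\eta$ into components parallel and orthogonal to a unit vector $\xi$. Then A3w gives $A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l\ge-C|\xi\cdot\eta||\eta|$. Since $P_x$ is convex, Taylor's formula yields, for $p,p'\in P_x$,

$$\big[A_{ij}(x,p')-A_{ij}(x,p)-A^k_{ij}(x,p)(p'-p)_k\big]\xi_i\xi_j\ge-C\,|\xi\cdot(p'-p)|. \tag{2.2}$$

Let $\varphi$ be a $C^3$ function, negative in $\Omega$ and positive outside $\overline\Omega$, which equals $(e^{bd}-1)/b$ near $\partial\Omega$. Here $d$ is the signed distance and $b$ is a constant. Define $\varphi^*$ in the same way for $\Omega^*$, with a constant $b^*$, and set

$$\Phi_{ij}(x,p)=D_{ij}\varphi-A^k_{ij}(x,p)D_k\varphi,\qquad G(x,p)=\varphi^*(Y(x,p)).$$

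On $\partial\Omega$ we have $D\varphi=\gamma$, and $\Phi$ is the sum of $b\,\gamma\otimes\gamma$ and a matrix independent of $b$. By (1.3), $\Phi$ is positive definite there for large $b$, and $\det\Phi\to\infty$ uniformly as $b\to\infty$. Also

$$G_{p_ip_j}=c^{k,i}c^{l,j}\big(\varphi^*_{kl}-c^{r,s}c_{s,kl}\varphi^*_r\big),$$

and the bracket is the analogue of $\Phi$ for $c^*$. We may therefore fix $b^*$ so that $G_{pp}>0$ on $\mathcal P\cap\{G=0\}$. We shrink $\mathcal U$ so that $G_p\ne0$ wherever $G\ge0$.

Write $T=Tu$ and $\beta=G_p(\cdot,Du)$. Differentiating $Du=c_x(\cdot,T)$ gives $w=c_{x,y}DT$. Differentiating $G(x,c_x(x,y))=\varphi^*(y)$ in $x$ gives $G_{x_i}+G_{p_k}A_{ki}=0$. This identity and its derivative in $p_j$ yield

$$D_i\widehat G=w_{ik}\beta_k,\qquad D_i\beta_j=G_{p_jp_k}w_{ki}-A^j_{ik}\beta_k. \tag{2.3}$$

**Lemma 2.1.** *Let $u\in C^2(\overline\Omega)$ satisfy $(x,Du)\in\mathcal U$ and $w>0$ on $\overline\Omega$. Then (1.2) holds if and only if $\widehat G=0$ on $\partial\Omega$. In that case $T$ is a diffeomorphism of $\overline\Omega$ onto $\overline{\Omega^*}$, and for distinct $x_0,x_1\in\overline\Omega$,*

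$$u(x_1)-c(x_1,Tx_0)>u(x_0)-c(x_0,Tx_0). \tag{2.4}$$

*Proof.* Note that $DT$ is invertible. Suppose $\widehat G=0$ on $\partial\Omega$. By (2.3), $\widehat G$ has no critical point where $\widehat G\ge0$, so $\widehat G<0$ in $\Omega$. Thus $T(\Omega)$ is an open subset of $\Omega^*$. It is relatively closed because $T(\partial\Omega)\subset\partial\Omega^*$, and (1.2) follows.

Conversely, assume (1.2). Put $y_0=Tx_0$ and $p_0=c_x(\cdot,y_0)$. Join $x_0$ to $x_1$ by the curve $x_t\in\overline\Omega$ along which $c_y(x_t,y_0)$ is affine in $t$. By (2.1), $\ddot x_k=-A^k_{ij}(x,p_0)\dot x_i\dot x_j$. Hence $h(t)=u(x_t)-c(x_t,y_0)$ satisfies $h'=(Du-p_0)\cdot\dot x$ and

$$h''=\big[w_{ij}+A_{ij}(x,Du)-A_{ij}(x,p_0)-A^k_{ij}(x,p_0)(Du-p_0)_k\big]\dot x_i\dot x_j .$$

By (2.2), $h''>0$ wherever $h'=0$. Since $h'(0)=0$, we get $h'>0$ on $(0,1]$. This proves (2.4), and $h'(1)>0$ shows that $Tx_1\ne y_0$. So $T$ is injective on $\overline\Omega$, and therefore maps $\partial\Omega$ onto $\partial\Omega^*$. ∎

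From now until the end of Section 4, $u$ is as in Theorem 1.1. Then $(x,Du)\in\mathcal P$, so $|Du|\le C$ and $\delta\le\det w\le C$ on $\overline\Omega$. Put

$$\Theta(x,p)=G_p(x,p)\cdot D\varphi(x),\qquad \theta=\widehat\Theta=\beta\cdot D\varphi.$$

On $\partial\Omega$ we have $\delta\le|\beta|\le C$. By Lemma 2.1 and (2.3), there is a function $\chi>0$ such that

$$w\beta=\chi\gamma,\qquad \theta=\beta\cdot\gamma=w(\beta,\beta)/\chi>0\qquad\text{on }\partial\Omega. \tag{2.5}$$

Our aim is a uniform lower bound for $\theta$.

Let $[w^{ij}]=w^{-1}$ and $\widetilde B=\log B$, and introduce

$$Lv=w^{ij}\big(D_{ij}v-A^k_{ij}D_kv\big)-\widetilde B_{p_k}D_kv,$$

$$W=\operatorname{tr}w,\qquad W^*=\operatorname{tr}w^{-1},\qquad \Lambda=W+W^*.$$

The bounds on $\det w$ give $W,W^*\ge\delta$. Differentiating (1.1) once, we find

$$w^{ij}D_kw_{ij}=\widetilde B_{x_k}+\widetilde B_zu_k+\widetilde B_{p_l}u_{lk}, \tag{2.6}$$

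so that $Lu_k=O(W^*)$. Since $w^{ij}u_{ik}u_{jl}=w_{kl}+O(W^*)$ and $w^{ij}u_{jk}=O(W^*)$, the chain rule gives, for any fixed $F\in C^2(\mathcal P)$,

$$L\widehat F=F_{p_kp_l}w_{kl}+O(W^*). \tag{2.7}$$

Next, $L\varphi=w^{ij}\Phi_{ij}-\widetilde B_p\cdot D\varphi$, and $w^{ij}\Phi_{ij}\ge n(\det\Phi/B)^{1/n}$ wherever $\Phi>0$. Fix $b$ so large that, over $\partial\Omega$, we have $\Phi>0$ and $n(\det\Phi/\sup B)^{1/n}>2\sup|\widetilde B_p|$. By continuity there is $\varepsilon>0$, with the same dependence as $\delta$, such that

$$\Phi\ge\delta I,\qquad G_{pp}\ge\delta I,\qquad L\varphi\ge\tfrac12w^{ij}\Phi_{ij}\ge\delta W^* \tag{2.8}$$

on the set $\mathcal N=\{x\in\overline\Omega:\varphi\ge-\varepsilon,\ \widehat G\ge-\varepsilon\}$.

Consider

$$v=\theta-\kappa\widehat G-N\varphi,\qquad N\ge\kappa\ge1 .$$

By (2.7) and (2.8), in $\mathcal N$,

$$Lv\le(C-\kappa\delta)W+(C\kappa-N\delta)W^*.$$

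Choose first $\kappa$ and then $N$ so large that the right side is negative and $\kappa\varepsilon>2\sup_{\mathcal P}|\Theta|$. Since $\varphi,\widehat G\le0$, we have $v>\sup|\Theta|$ outside $\mathcal N$, whereas $v=\theta$ on $\partial\Omega$. So $v$ attains its minimum over $\overline\Omega$ at a point $x_0\in\partial\Omega$. This point also minimizes $\theta$ on $\partial\Omega$, and $D_\beta v(x_0)\le0$ because $\beta$ points outwards.

By (2.3), (2.5) and (2.8), on $\partial\Omega$,

$$D_\beta\theta=\Phi(\beta,\beta)+\chi\,G_{pp}(\gamma,\gamma)\ge\delta(1+\chi),\qquad D_\beta\widehat G=\chi\theta,\qquad D_\beta\varphi=\theta .$$

Hence, at $x_0$,

$$\delta(1+\chi)\le(\kappa\chi+N)\theta\le N(1+\chi)\theta .$$

The factor $1+\chi$ cancels, and we have proved the following.

**Theorem 2.1.** *Under the hypotheses of Theorem 1.1, $\beta\cdot\gamma\ge\theta_0$ on $\partial\Omega$, where $\theta_0>0$ has the same dependence as $C$.*

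## 3. Global second derivative bounds

In this section we derive a differential inequality for the weighted trace

$$S=\widehat a^{kl}w_{kl}.$$

Here $a=[a^{kl}(x,p)]$ is any symmetric, positive definite matrix of class $C^2$ on $\mathcal P$, and constants may depend on $a$. Thus $\delta W\le S\le CW$.

By (2.6), $u_k$ solves a linear elliptic equation with $C^1$ coefficients and $C^1$ right side. Hence $u\in W^{4,q}_{\rm loc}(\Omega)$ for all $q<\infty$ [GT, Theorem 9.19], and the calculations below hold almost everywhere.

We first show that

$$L\log S\ge-C\Lambda. \tag{3.1}$$

By (2.1) and $w=c_{x,y}DT$,

$$D_kw_{ij}+A^r_{ij}w_{rk}=u_{ijk}-c_{ijk}(\cdot,T), \tag{3.2}$$

so the left side is symmetric in $i,j,k$. Differentiating (2.6), and using $L\widehat A_{kl}=O(\Lambda)$ from (2.7), we obtain

$$Lw_{kl}=w^{ir}w^{js}D_kw_{ij}D_lw_{rs}+w^{ij}A^{rs}_{ij}w_{rk}w_{sl}+O(S\Lambda). \tag{3.3}$$

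Fix a point. Make a linear change of the variable $x$, bounded together with its inverse, so that $\widehat a=I$ and $w=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ at that point. The variable $p$ transforms as a covector, so $L$, $S$ and A3w are preserved, while $\Lambda$ changes by a bounded factor. In the next few formulas all sums are written explicitly.

Define symmetric matrices $H^k$, a number $Q$ and a norm by

$$H^k_{ij}=\frac{D_kw_{ij}}{\sqrt{\lambda_i\lambda_j}},\qquad Q=\sum_{i,j,k}(H^k_{ij})^2=\sum_k|H^k|^2,\qquad \|\xi\|^2=w^{-1}(\xi,\xi).$$

By A3w we have $A^{kk}_{ii}\ge0$ for $i\ne k$, so $\sum_{i,k}\lambda_i^{-1}\lambda_k^2A^{kk}_{ii}\ge-CS$. Thus (3.3) gives

$$\sum_kLw_{kk}\ge Q-CS\Lambda. \tag{3.4}$$

The eigenvalues of a trace-free symmetric matrix $H$ are at most $\sqrt{1-1/n}\,|H|$ in absolute value, by the Cauchy–Schwarz inequality. By (2.6), $\operatorname{tr}H^k=O(S)$. So each column of $H^k$ has length at most $\sqrt{1-1/n}\,|H^k|+CS$. By (3.2), $D_iw_{kl}=\sqrt{\lambda_i\lambda_l}\,H^k_{il}+O(S)$, and therefore

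$$\|Dw_{kl}\|\le\sqrt{(1-1/n)\lambda_l}\;|H^k|+CS\sqrt\Lambda. \tag{3.5}$$

Moreover $D_i\widehat a^{kl}=O(1+\lambda_i)$, so $\|D\widehat a^{kl}\|\le C\sqrt\Lambda$. Also $L\widehat a^{kl}=O(\Lambda)$ by (2.7). The product rule, (3.4) and (3.5) now give

$$LS\ge Q-C\sqrt{SQ\Lambda}-CS\Lambda,$$

$$\|DS\|\le\sum_k\|Dw_{kk}\|+CS\sqrt\Lambda\le\sqrt{(1-1/n)SQ}+CS\sqrt\Lambda .$$

Consequently

$$L\log S=\frac{LS}{S}-\frac{\|DS\|^2}{S^2}\ge\frac{Q}{nS}-C\sqrt{\frac{Q\Lambda}{S}}-C\Lambda\ge-C\Lambda,$$

which is (3.1).

To absorb the right side of (3.1) we use the barrier of [JTY], [JT1]. Return to the original coordinates and fix $y_0\in\Omega^*$. Put $p_0=c_x(\cdot,y_0)$ and $\rho=\frac12|c_y(\cdot,y_0)|^2$. By (2.1),

$$D_{ij}\rho-A^k_{ij}(x,p_0)D_k\rho=c_{i,m}c_{j,m}(x,y_0), \tag{3.6}$$

which is positive definite. So for a fixed small $\eta>0$, the function $\underline u=c(\cdot,y_0)+\eta\rho$ satisfies $D\underline u\in P_x$ and $w[\underline u]\ge\delta I$.

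Let $h=\underline u-u$. Apply (2.2), with $p=Du$ and $p'=D\underline u$, to each vector of an orthonormal eigenbasis of $w$, with eigenvalues $\lambda_i$. This gives

$$Lh\ge\delta W^*-C\sum_i\frac{|D_ih|}{\lambda_i}-C\ge\frac\delta2W^*-K\|Dh\|^2-C$$

for a suitable constant $K$. Hence

$$Le^{Kh}=Ke^{Kh}\big(Lh+K\|Dh\|^2\big)\ge\delta W^*-C.$$

Also $L|Du|^2\ge2W-CW^*$ by (2.7). Choosing first $K_1$ and then $K_2$ large, we conclude from (3.1) that

$$V=\log S+K_1|Du|^2+K_2e^{K(\underline u-u)} \tag{3.7}$$

satisfies $LV\ge\Lambda-C$ almost everywhere.

If $\Lambda>C$ at an interior maximum of $V$, then $LV>0$ almost everywhere near that point. This contradicts the strong maximum principle for $W^{2,n}$ functions [GT, Theorem 9.6]. We have thus proved the following.

**Theorem 3.1.** *The function $V\in C^1(\overline\Omega)$ satisfies $|V-\log S|\le C$. If it attains its maximum at a point of $\Omega$, then $S\le C$ at that point.*

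## 4. Boundary estimates for the second derivatives

We now choose the weight so that a boundary maximum of $V$ is controlled as well. With $\theta_0$ from Theorem 2.1, let

$$a=|D\varphi|^2I-D\varphi\otimes D\varphi+G_p\otimes G_p+(\theta_0-\Theta)_+^3\,I .$$

This matrix is $C^2$ on $\mathcal P$. It is positive definite where $\Theta<\theta_0$ because of the last term. Where $\Theta\ge\theta_0$, the first two terms give a nonnegative form vanishing only on multiples of $D\varphi$, and the third term is positive on these. By Theorem 2.1,

$$\widehat a=I-\gamma\otimes\gamma+\beta\otimes\beta\quad\text{on }\partial\Omega .$$

Fix a point of $\partial\Omega$. Let $e_1,\dots,e_{n-1}$ be orthonormal tangent vectors diagonalizing $w$ on the tangent space, and put $e_n=\beta$. By (2.5), the whole basis diagonalizes the form $w$. With $\lambda_\alpha=w(e_\alpha,e_\alpha)$, we have

$$\widehat a=\sum_{\alpha=1}^ne_\alpha\otimes e_\alpha,\qquad w^{-1}=\sum_{\alpha=1}^n\frac{e_\alpha\otimes e_\alpha}{\lambda_\alpha},$$

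$$S=\sum_{\alpha=1}^n\lambda_\alpha,\qquad \prod_{\alpha=1}^n\lambda_\alpha=\theta^2B .$$

Since $\widehat a(we_\alpha,we_\alpha)=\lambda_\alpha^2$, the length $|we_\alpha|$ is comparable to $\lambda_\alpha$. In particular $\chi=|we_n|$ is comparable to $\lambda_n$.

By (2.5), $D_\beta Du=\chi\gamma+O(1)$. So any fixed $C^1$ function of $(x,u,Du)$ has derivative $O(1+\lambda_n)$ in the direction $\beta$. Put $m_\alpha=(D_\beta w)(e_\alpha,e_\alpha)$. Then (3.7) and (2.6) give

$$S\,D_\beta V=\sum_{\alpha=1}^nm_\alpha+O\big((1+\lambda_n)S\big), \tag{4.1}$$

$$\sum_{\alpha=1}^n\frac{m_\alpha}{\lambda_\alpha}=O(1+\lambda_n). \tag{4.2}$$

The boundary condition determines $m_\alpha$ for $\alpha<n$. Let $\tau=e_\alpha$. With $\chi$ frozen at our point, $\widehat G-\chi\varphi$ vanishes on $\partial\Omega$ and has zero gradient at that point. Its tangential second derivatives therefore vanish there, and (2.3) gives

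$$\chi\,D^2\varphi(\tau,\tau)=D^2\widehat G(\tau,\tau)=(D_\tau w)(\tau,\beta)+G_{pp}(w\tau,w\tau)+O(|w\tau|).$$

By (3.2) and (2.5),

$$(D_\tau w)(\tau,\beta)=m_\alpha+\chi A^r_{ij}\gamma_r\tau_i\tau_j+O(|w\tau|).$$

Together these yield

$$m_\alpha=\chi\,\Phi(e_\alpha,e_\alpha)-G_{pp}(we_\alpha,we_\alpha)+O(\lambda_\alpha),\qquad\alpha<n. \tag{4.3}$$

We use (4.3) in both directions. By (2.8), the uniform convexity of the target gives an upper bound, and that of the source gives a lower bound:

$$m_\alpha\le-\delta\lambda_\alpha^2+CS,\qquad \frac{m_\alpha}{\lambda_\alpha}\ge\delta\frac{\lambda_n}{\lambda_\alpha}-CS,\qquad\alpha<n. \tag{4.4}$$

Inserting the lower bound in (4.2), we obtain

$$m_n\le-\delta\lambda_n^2\sum_{\alpha<n}\frac1{\lambda_\alpha}+C\lambda_nS\le-\delta\lambda_n^{2+\frac1{n-1}}+C\lambda_nS. \tag{4.5}$$

The last step uses the arithmetic–geometric mean inequality and $\prod_{\alpha<n}\lambda_\alpha\le C/\lambda_n$.

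Now let

$$R=1+\sum_{\alpha<n}\lambda_\alpha^2+\lambda_n^{2+\frac1{n-1}} .$$

Then $S\le CR^{1/2}$ and $1+\lambda_n\le CR^{\frac{n-1}{2n-1}}$. Combining (4.1), (4.5) and the upper bound in (4.4), we arrive at

$$S\,D_\beta V\le-\delta R+CR^{\frac12+\frac{n-1}{2n-1}}\qquad\text{on }\partial\Omega. \tag{4.6}$$

The last exponent is less than $1$.

**Proof of Theorem 1.1.** Let $V$ attain its maximum over $\overline\Omega$ at $x_0$. If $x_0\in\Omega$, then $S(x_0)\le C$ by Theorem 3.1. If $x_0\in\partial\Omega$, then $D_\beta V(x_0)\ge0$, so (4.6) bounds $R$, and again $S(x_0)\le C$. Since $|V-\log S|\le C$, it follows that $S\le C$ throughout $\overline\Omega$. Finally $|D^2u|\le CS$. ∎

## 5. Method of continuity

We now assume the hypotheses of Theorem 1.2 and prove existence. We extend $g$ to a positive $C^2$ function near $\overline{\Omega^*}$ and shrink $\mathcal U$ accordingly. The first task is to find an elliptic function satisfying (1.2).

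**Lemma 5.1.** *There is $u_0\in C^3(\overline\Omega)$ such that $(x,Du_0)\in\mathcal U$ and $w[u_0]>0$ on $\overline\Omega$, and $G(\cdot,Du_0)=0$ on $\partial\Omega$.*

*Proof.* Let $y_0$, $p_0$ and $\rho$ be as in (3.6). For $x\in\partial\Omega$, the point $p_0(x)$ is interior to the convex set $P_x$. So the ray $p_0+s\gamma$, $s>0$, crosses $\partial P_x$ exactly once, and transversally. By the implicit function theorem the crossing value $s(x)$ belongs to $C^3(\partial\Omega)$. Extend it to a positive function in $C^3(\overline\Omega)$ and put $\sigma=s\varphi$.

For $x\in\partial\Omega$ and $0\le t\le1$ we have $D\sigma=s\gamma$ and $p_0+tD\sigma\in P_x$. By (1.3), the matrix

$$M_{ij}(x,t)=D_{ij}\sigma-A^k_{ij}(x,p_0+tD\sigma)D_k\sigma$$

is then positive on tangent vectors. It becomes positive definite on adding a large multiple of $D\sigma\otimes D\sigma$. By compactness there is $\varepsilon>0$ such that, whenever $\sigma(x)\ge-\varepsilon$ and $0\le t\le1$,

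$$(x,p_0+tD\sigma)\in\mathcal U,\qquad M(x,t)+\frac3\varepsilon D\sigma\otimes D\sigma\ge\delta I .$$

Define

$$u_1=c(\cdot,y_0)+\frac\varepsilon4r^4,\qquad r=\Big(1+\frac\sigma\varepsilon\Big)_+\in[0,1].$$

Then $u_1\in C^3(\overline\Omega)$ and $Du_1=p_0+r^3D\sigma$. As $r=1$ on $\partial\Omega$, we have $G(\cdot,Du_1)=0$ there. Moreover

$$w[u_1]=\int_0^{r^3}M(x,t)\,dt+\frac3\varepsilon r^2D\sigma\otimes D\sigma\ge\delta r^3I .$$

It remains to gain strict positivity on the compact set $E=\{r=0\}\subset\Omega$. Take $\widetilde\rho\in C^3$ with compact support in $\Omega$ and equal to $\rho$ near $E$. For $u_0=u_1+\eta\widetilde\rho$ we have

$$w_{ij}[u_0]=w_{ij}[u_1]+\eta\big(D_{ij}\widetilde\rho-A^k_{ij}(x,Du_1)D_k\widetilde\rho\big)+O(\eta^2).$$

By (3.6), the bracket is positive definite on $E$, and so uniformly positive on a neighbourhood of $E$. Outside that neighbourhood $w[u_1]$ is uniformly positive. Thus $u_0$ has the required properties for small $\eta>0$. ∎

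Fix $x_0\in\Omega$ and $\mu\in(0,1)$. Let $\mathcal A$ be the open set of $u\in C^{2,\mu}(\overline\Omega)$ with $(x,Du)\in\mathcal U$ and $w[u]>0$ on $\overline\Omega$. Let $\Sigma$ be the set of $k\in C^\mu(\overline\Omega)$ for which the problem

$$\log\det w[u]-\log B(\cdot,Du)-u(x_0)=k\ \text{ in }\Omega,\qquad G(\cdot,Du)=0\ \text{ on }\partial\Omega \tag{5.1}$$

has a solution in $\mathcal A$. We shall show that $0\in\Sigma$.

*Openness.* The left sides of (5.1) define a $C^1$ map from $\mathcal A$ to $C^\mu(\overline\Omega)\times C^{1,\mu}(\partial\Omega)$. Its derivative at a solution is

$$v\mapsto\big(Lv-v(x_0),\ \beta\cdot Dv\big),$$

and $\beta\cdot\gamma>0$ by (2.5). This operator is a compact perturbation of $v\mapsto(Lv,\beta\cdot Dv+v)$, which is an isomorphism [GT, Theorem 6.31]. So it has index zero.

If $v$ is in its kernel, then $Lv$ is constant and hence of one sign. The strong maximum principle and Hopf's lemma show that $v$ is constant, and then $v(x_0)=Lv=0$. The derivative is therefore invertible, and $\Sigma$ is open.

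By Lemma 5.1, $\Sigma$ contains a function in $C^1(\overline\Omega)$. Being open, it contains some $k_1\in C^2(\overline\Omega)$. The set $J=\{t\in[0,1]:tk_1\in\Sigma\}$ is thus nonempty and open in $[0,1]$.

*Closedness.* Let $u$ solve (5.1) with $k=tk_1$. The linear Schauder theory [GT, Section 6.7], applied to difference quotients, gives $u\in C^3(\overline\Omega)$. By Lemma 2.1, $T$ is a diffeomorphism onto $\overline{\Omega^*}$, and (5.1) reads

$$g(T)\,|\det DT|=e^{tk_1+u(x_0)}f .$$

Integrating and using (1.4), we get

$$|u(x_0)|\le t\sup|k_1|. \tag{5.2}$$

Since $Du$ is bounded, so is $u$. Apply Theorems 1.1 and 2.1 with $e^{tk_1+u(x_0)}\psi$ in place of $\psi$. They give $\delta I\le w\le CI$ and $\beta\cdot\gamma\ge\theta_0$, uniformly in $t$.

At this point, as in [TW], we use the following estimate of Lieberman and Trudinger [LT].

> Let $\partial\Omega\in C^4$, and let $u\in C^3(\overline\Omega)$ solve $F(x,Du,D^2u)=0$ in $\Omega$ and $G(x,Du)=0$ on $\partial\Omega$. Suppose that $F\in C^2$ is concave in $D^2u$ and uniformly elliptic with respect to $u$, that $G\in C^3$, and that $G_p(x,Du)\cdot\gamma\ge\theta_0>0$. Then $\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C$. The constants $\alpha\in(0,1)$ and $C$ depend only on $\Omega$, $\|u\|_{C^2(\overline\Omega)}$, $\theta_0$, the ellipticity constants, and the norms of $F$ and $G$ near the range of the solution.

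These hypotheses hold for (5.1), since $\log\det$ is concave and uniformly elliptic on $\{\delta I\le w\le CI\}$. The Schauder estimates then bound $u$ in $C^{3,\alpha}(\overline\Omega)$, uniformly in $t\in J$. The conditions $(x,Du)\in\mathcal P$ and $w\ge\delta I$ pass to limits, so $J$ is closed.

Hence $J=[0,1]$. At $t=0$, (5.2) gives $u(x_0)=0$, so $u\in C^3(\overline\Omega)$ is an elliptic solution of (1.1), (1.2). This proves the existence assertion of Theorem 1.2.

## 6. Optimal transportation

Let $u\in C^3(\overline\Omega)$ be any elliptic solution of (1.1), (1.2), with $\psi$ given by (1.4). By Lemma 2.1, $T=Tu$ is a $C^2$ diffeomorphism of $\overline\Omega$ onto $\overline{\Omega^*}$. Equation (1.1) says that it carries $f\,dx$ to $g\,dy$.

Define $u^*$ on $\overline{\Omega^*}$ by $u^*(Tx)=c(x,Tx)-u(x)$. By (2.4),

$$c(x,y)\le u(x)+u^*(y),$$

with equality exactly when $y=Tx$. So for any Borel map $T'$ carrying $f\,dx$ to $g\,dy$,

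$$\int_\Omega c(x,T'x)f\,dx\le\int_\Omega uf\,dx+\int_{\Omega^*}u^*g\,dy=\int_\Omega c(x,Tx)f\,dx .$$

Equality holds only if $T'=T$ almost everywhere. This proves Theorem 1.3.

In particular, any two elliptic solutions have the same map $T$, and hence the same gradient $c_x(\cdot,T)$. They differ by a constant, which completes the proof of Theorem 1.2. ∎
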